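\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ACWO}{\mathrm{AC}_{\mathrm{WO}}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\CC}{\mathrm{AC}_{\omega}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\CCF}{\mathrm{AC}_{\omega}^{\mathrm{fin}}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\vs}{\vspace{12pt}}

\begin{document}

\title{Forcing the failure of countable choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The axiom of choice survives every forcing extension, but its weak forms need
not. Monro \cite{mo} gave a series of examples. More recently Asper\'o and
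Karagila \cite{aska} showed that proper forcing preserves dependent choice,
while Karagila and Schilhan \cite{kaschi} showed that countable choice can be
destroyed without adding countable sequences of old sets. The negative
results known to us all start from particular ground models. They leave open
a question which we believe is due to Karagila: \emph{if countable choice
holds in every generic extension, must the full axiom of choice hold?}

Our main result, Theorem~\ref{th:main}, gives the answer Yes under a side
condition on sets of ordinals. This covers every model of ZF that lies
between a model of ZFC and one of its set-generic extensions, so in
particular every symmetric extension by a set of conditions. It also covers
every model of Blass's axiom of small violations of choice. If choice fails
in such a model, at however high a rank, then one can force over it a
countable family of nonempty finite sets with no choice function
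(Theorem~\ref{th:answer}). With no side condition we show that if choice for
countable families of finite sets survives all forcing, then so does choice
for arbitrary well-ordered families (Theorem~\ref{th:equiv}). We have not
been able to remove the side condition from the main result, so for
completely arbitrary models of ZF the question is still open.

The method adapts the central idea of Hodges and Shelah \cite{hosh}. They
defeat a definable construction by adding a generic object which is too
homogeneous for the definition to break its symmetry, and they iterate so as
to get past every possible parameter. Here a name for a choice function takes
the place of their uniformising formula. We have three further debts. The
reflection argument in Lemma~\ref{le:hom} is modelled on Todor\v{c}evi\'c's
use of elementary submodels as side conditions \cite{to}. The forcing of
section~\ref{se:5} is a relative of Prikry forcing \cite{pr} and of Laver
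forcing with an ultrafilter. The counting argument in section~\ref{se:6} is
close to Karagila and Schlicht's analysis of minimal deciding conditions
\cite{kaschl}.

\section{Choice principles and forcing} \label{se:1}

We work in ZF throughout. Five weak forms of the axiom of choice $\AC$ will
concern us.
\begin{enumerate}
\item $\ACWO$: every well-orderable family of nonempty sets has a choice
function.
\item $\DC$: the principle of dependent choices.
\item $\CC$: every countable family of nonempty sets has a choice function.
\item $\Fin$: every infinite set has a countably infinite subset.
\item $\CCF$: every countable family of nonempty finite sets has a choice
function.
\end{enumerate}
Each of these implies the next. The implication from $\ACWO$ to $\DC$ is a
theorem of Jensen (\cite{je1}, Theorem 8.2), and the next two are classical.
For the last, given nonempty finite sets $X_n$ $(n<\omega)$, apply $\Fin$ to
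$\bigcup_k \prod_{n<k} X_n$. A countably infinite subset contains sequences
of unbounded length, and so yields a choice function. Note also that under
$\ACWO$ the union of a well-orderable family of well-orderable sets is
well-orderable.

A \emph{selector} for a family $(X_n : n<\omega)$ is a function which takes
each $n$ to a nonempty finite subset of $X_n$.

A notion of forcing is always a preordered \emph{set}, and $q \leq q'$ means
that $q$ is the stronger condition. Two elements of a preorder are
\emph{compatible} if they have a common lower bound. The \emph{cone} of $q$
is $\{q' : q' \leq q\}$.

A sentence is \emph{forceable} if some condition in some notion of forcing
forces it. It is \emph{indestructible} if its negation is not forceable.
Two-step iteration is available in ZF (see \cite{iksc}, section 2.2), so if
it is forceable that $\phi$ is forceable, then $\phi$ is forceable.

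We write $\OD(x_1,\ldots,x_n)$ for the class of sets definable from
$x_1,\ldots,x_n$ and ordinals. This class, together with a well-ordering of
it, is definable uniformly in $x_1,\ldots,x_n$ (\cite{je2}, Chapter 13). In
particular a definition may itself mention ordinal definability.

\section{Small sets and gaps} \label{se:2}

We say that a set $Y$ is $S$-\emph{small} if for some ordinal $\xi$ there is
a function with domain $S \times \xi$ whose range includes $Y$. Consider the
statement
\begin{quote}
$(\dagger)$\quad There is a set $S$ such that $\pow(\eta)$ is $S$-small for
every ordinal $\eta$.
\end{quote}

\textbf{Example 1}. Blass's axiom SVC of small violations of choice \cite{bl}
says that for some $S$, every set is $S$-small. It holds for instance in
$L(X)$ for every transitive set $X$. Clearly SVC implies $(\dagger)$.
\vs

\textbf{Example 2}. Let $M$ be a transitive model of ZFC, $\mathbb B$ a
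complete boolean algebra in $M$, and $G$ a $\mathbb B$-generic ultrafilter
over $M$. Let $N$ be any transitive model of ZF with $M \subseteq N \subseteq
M[G]$. We show that $(\dagger)$ holds in $N$, with $S = \pow(\mathbb B) \cap
N$. The argument is the usual one for intermediate models (\cite{je2},
Chapter 15).

Suppose $x \subseteq \eta$ is in $N$, and let $\dot x$ be a name for it. In
$M$, generate a complete subalgebra $\mathbb D$ from the values $b_\alpha =
\|\check\alpha \in \dot x\|$, by closing transfinitely under complements and
suprema. Now $b_\alpha \in G$ if and only if $\alpha \in x$. By genericity,
the supremum of a set in $M$ is in $G$ if and only if some member of the set
is in $G$. So $G \cap \mathbb D$ can be computed from $x$ by a recursion
whose other parameters lie in $M$, and hence $G \cap \mathbb D \in S$. Also
$x = \{\alpha : b_\alpha \in G \cap \mathbb D\}$. Thus $\pow(\eta) \cap N$ is
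the range of the map
\[ (g,f) \mapsto \{\alpha < \eta : f(\alpha) \in g\} \qquad
(g \in S,\ f \in \mathbb B^\eta \cap M). \]
This map is in $N$, and $\mathbb B^\eta \cap M$ is well-orderable in $N$.
\vs

Our proof needs just one instance of $(\dagger)$. Write $\lambda_\delta$ for
the least ordinal with no injection into $V_{\delta+\omega}$. We call an
ordinal $\delta$ a \emph{gap} if $V_\delta$ is not well-orderable and
$\pow(\lambda_\delta)$ is $V_\delta$-small. Informally, choice has failed by
stage $\delta$, and for a short stretch afterwards the sets of ordinals
contribute no new failure.

\begin{lemma} \label{le:gap}
If $(\dagger)$ holds and $\AC$ fails, then there is a gap.
\end{lemma}

\pf Take $\delta$ so large that $V_\delta$ includes both the set $S$ of
$(\dagger)$ and some set which is not well-orderable. $\Box$

\section{Well-ordered choice} \label{se:3}

When $\ACWO$ fails, a familiar collapsing argument destroys countable choice.

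\begin{lemma} \label{le:collapse}
If $\ACWO$ fails, then the negation of $\CC$ is forceable.
\end{lemma}

\pf Let $(X_\alpha : \alpha < \kappa)$ be a family of nonempty sets with no
choice function. Force with $\kappa^{<\omega}$, which makes the family
countable, and fix a well-ordering of the conditions. Suppose some $q$ forces
that $\dot f$ is a choice function for the family. For each $\alpha$ take the
first $q' \leq q$ which forces $\dot f(\check\alpha) = \check x$ for some $x
\in X_\alpha$, and choose this $x$. We obtain a choice function in the ground
model, which is impossible. $\Box$
\vs

So the real difficulty lies with models of $\ACWO$ in which $\AC$ fails. In
such a model there is no bad well-ordered family to start from. If we take
some other bad family and make its index set countable, the generic
enumeration may well supply the missing choices.

\section{The homogeneous ordering} \label{se:4}

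\begin{theorem} \label{th:main}
Suppose there is a gap. Then it is forceable that some countable family of
nonempty finite sets has no choice function. If $\ACWO$ holds as well, the
finite sets can be taken to be pairs.
\end{theorem}

The proof occupies this section and the two that follow. We first build a
preorder $R$ with a filter of `large' subsets, so that a name for an old set
can receive at most one value on a suitable large set. This is our form of
homogeneity. Since the ground model is not of our choosing, we get it by
reflection instead of by automorphisms. In section~\ref{se:5} we add a
sequence of filters on $R$. Homogeneity will prevent the later filters from
picking out elements of the earlier ones. Section~\ref{se:6} turns the
resulting family into a family of pairs.

\emph{Until the end of section~\ref{se:5} we assume $\ACWO$, and we fix a gap
$\delta$.} Put $S = V_\delta$ and $\lambda = \lambda_\delta$. Fix a function
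$p$ with domain $S \times \xi$ whose range includes $\pow(\lambda)$. Since
$\lambda$ is an infinite cardinal, G\"odel's pairing function lets us code
any finite list of elements of $\lambda$ and relations on $\lambda$ by a
single subset of $\lambda$.

We take well-orderings to be reflexive, so that each one determines its
field. Put
\[ T = \{(w,s) : w \mbox{ is a well-ordering of a subset of } S,\ s \in S\}.
\]
Let $B = V_{\delta+k}$, where $k<\omega$ is least such that $S \cup \pow(T
\times T) \subseteq V_{\delta+k}$. Let $U$ be the set of all well-orderings
of subsets of $B$. The sets $S,T,B,U$ are ordinal definable. Both $B$ and $U
\times U$ are subsets of $V_{\delta+\omega}$, so any well-ordering of a
subset of either has length less than $\lambda$.

For $a,e \in U$ we write $a \preceq e$ if $a \in \OD(p,e)$. This is a
preorder. Put
\[ U(e) = U \cap \OD(p,e), \qquad S(e) = S \cap \OD(p,e). \]
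Both sets are well-orderable. Every member of the field of $e$ lies in
$\OD(e)$.

\begin{lemma} \label{le:bound}
Every well-orderable subset $W$ of $U$ has a $\preceq$-upper bound in $U$.
\end{lemma}

\pf By $\ACWO$ the union of the fields of the members of $W$ has a
well-ordering $e_0$. By means of $e_0$, each $a \in W$ is copied to a
relation on $\lambda$. This relation is coded by $p(s_a,\alpha)$ for some
$s_a \in S$ and $\alpha<\xi$, so that $a \in \OD(p,e_0,s_a)$. Choose the
$s_a$ by $\ACWO$. Let $e \in U$ be a well-ordering which has $e_0$ as an
initial segment and has every $s_a$ in its field. Then $a \preceq e$ for all
$a \in W$. $\Box$
\vs

Call a set $m \subseteq U$ \emph{closed} if it is well-orderable and, for all
$a_1,\ldots,a_n \in m$, it meets every nonempty subset of $U$ that lies in
$\OD(p,a_1,\ldots,a_n)$. In this case $m^j$ meets every nonempty subset of
$U^j$ that lies in $\OD(p,a_1,\ldots,a_n)$, since we can find the coordinates
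in $m$ one at a time.

\begin{lemma} \label{le:closed}
Every $a \in U$ belongs to a closed set.
\end{lemma}

\pf Suppose $m \subseteq U$ is well-orderable. The nonempty subsets of $U$
which are ordinal definable from $p$ and finitely many members of $m$ form a
well-orderable family. So by $\ACWO$ there is a well-orderable set $m'$, with
$m \subseteq m' \subseteq U$, that meets all of them. Use $\DC$ to repeat
this step $\omega$ times, starting from $\{a\}$, and take the union. $\Box$
\vs

Let $Q$ be the set of pairs $(a,e) \in U \times U$ for which there is a
closed set $m$ with
\[ a \in m \subseteq U(e). \]
Thus $a \preceq e$, and we think of $(a,e)$ as an interval around an
unspecified closed set. Put
\[ (a',e') \leq (a,e) \quad\mbox{if}\quad a \preceq a' \mbox{ and } e'
\preceq e. \]
By Lemmas~\ref{le:bound} and~\ref{le:closed}, for each $a \in U$ there is $e$
with $(a,e) \in Q$. The cone of $(a,e)$ is a subset of $U(e) \times U(e)$,
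and so it is well-orderable. We call $S(e)$ the \emph{label} of $(a,e)$. If
$q' \leq q$ then the label of $q'$ is included in that of $q$.

The preorder $Q$ is too big for our purpose, because a name for it need not
be definable from any member of $U$. We remedy this by remembering each cone
only up to isomorphism. Write $q \sim q'$ if there is an order isomorphism
from the cone of $q$ onto the cone of $q'$ which takes $q$ to $q'$ and takes
each element to one with the same label. Let $R$ be the set of equivalence
classes, and $\pi : Q \to R$ the quotient map. Put $r' \leq r$ if there are
$q' \leq q$ in $Q$ with $\pi(q') = r'$ and $\pi(q) = r$. Each $r \in R$
inherits a label, and labels decrease as we go down in $R$. All of $Q$, $R$,
$\pi$ and the two orderings lie in $\OD(p)$.

\begin{lemma} \label{le:proj}
If $r' \leq \pi(q)$, then $r' = \pi(q')$ for some $q' \leq q$. Hence $R$ is a
preorder and its cones are well-orderable.
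\end{lemma}

\pf There are $q_1' \leq q_1$ with $\pi(q_1') = r'$ and $q_1 \sim q$. Let $j$
be an isomorphism witnessing $q_1 \sim q$, and put $q' = j(q_1')$. The
restriction of $j$ to the cone of $q_1'$ witnesses $q_1' \sim q'$. The second
sentence follows from the first. $\Box$

\begin{lemma} \label{le:code}
There is a partial function $\rho \in \OD(p)$ from $T \times \xi$ onto $R$.
\end{lemma}

\pf Let $t = (w,s) \in T$ and $\alpha<\xi$. Say that $(t,\alpha)$
\emph{describes} $q \in Q$ if $p(s,\alpha)$ codes a quadruple
$(\gamma,\leq^*,i_0,L)$, with $i_0<\gamma<\lambda$ and $L \subseteq \gamma
\times \lambda$, for which there is an isomorphism $j$ from $(\gamma,\leq^*)$
onto the cone of $q$ such that
\begin{enumerate}
\item[(a)] $j(i_0) = q$;
\item[(b)] for each $i<\gamma$, the label of $j(i)$ consists of the
$\beta$-th elements of $w$ for those $\beta$ with $(i,\beta) \in L$.
\end{enumerate}
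Any two elements of $Q$ described by $(t,\alpha)$ are equivalent. If there
are any, let $\rho(t,\alpha)$ be their class.

It remains to see that each $q \in Q$ has a description. Take $w$ to be a
well-ordering of the label of $q$, and $j$ a bijection from some
$\gamma<\lambda$ onto the cone of $q$. All labels in the cone are subsets of
the field of $w$, so there are $\leq^*$, $i_0$ and $L$ as required. The
subset of $\lambda$ coding the quadruple is in the range of $p$. $\Box$
\vs

For $a \in U$ put
\[ R_a = \{\pi(a',e) : (a',e) \in Q \mbox{ and } a \preceq a'\}. \]
This set is nonempty, and it is closed downwards by Lemma~\ref{le:proj}. If
$a \preceq b$ then $R_b \subseteq R_a$. We say that a subset of $R$ is
\emph{large} if it includes some $R_a$.

\begin{lemma} \label{le:large}
\begin{enumerate}
\item[(a)] The intersection of a well-orderable family of large sets is
large.
\item[(b)] For each $r \in R$, the set of elements incompatible with $r$ is
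large.
\end{enumerate}
\end{lemma}

\pf (a) Use $\ACWO$ to choose a witness $a$ for each set in the family, and
bound these witnesses by Lemma~\ref{le:bound}.

(b) The label of $r$ is well-orderable and $S$ is not, so there is $s \in S$
outside this label. Let $b \in U$ be the well-ordering of $\{s\}$. If $(a,e)
\in Q$ and $b \preceq a$, then $b \preceq e$ and hence $s \in S(e)$. So every
member of $R_b$ has $s$ in its label, and therefore none lies below $r$. As
$R_b$ is closed downwards, all its members are incompatible with $r$. $\Box$
\vs

A partial function $c$ on a preorder is \emph{persistent} if, whenever $c(r)$
is defined and $r' \leq r$, $c(r')$ is defined and equal to $c(r)$. The next
lemma is the homogeneity property. It puts no restriction on the values of
$c$, or on the parameters needed to define $c$.

\begin{lemma} \label{le:hom}
If $c$ is a persistent partial function on $R$, then there is a large set on
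which $c$ takes at most one value.
\end{lemma}

\pf For $\alpha,\beta<\xi$ let $E_{\alpha\beta}$ be the set of pairs
$(t_1,t_2) \in T \times T$ such that $c(\rho(t_1,\alpha))$ and
$c(\rho(t_2,\beta))$ are both defined and are different. The set
$\{E_{\alpha\beta} : \alpha,\beta<\xi\}$ is a well-orderable subset of $B$.
Let $a_0 \in U$ be a well-ordering of it. Then each individual
$E_{\alpha\beta}$ lies in $\OD(a_0)$. (The map $(\alpha,\beta) \mapsto
E_{\alpha\beta}$ need not, but we shall not use it in any definition.)

If $c$ is undefined throughout $R_{a_0}$, we are done. Otherwise take $q =
(a,e) \in Q$ such that $a_0 \preceq a$ and $c(\pi(q))$ is defined. Take a
closed set $m$ with $a \in m \subseteq U(e)$. We show that $c$ takes at most
one value on $R_a$.

For $\alpha,\beta<\xi$ let $Z_{\alpha\beta}$ be the set of all
$(a_1,e_1,a_2,e_2) \in U^4$ such that
\begin{enumerate}
\item[(i)] $(a_i,e_i) \in Q$ and $a \preceq a_i$, for $i = 1,2$;
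\item[(ii)] for some $(t_1,t_2) \in E_{\alpha\beta}$ we have
$\rho(t_1,\alpha) = \pi(a_1,e_1)$ and $\rho(t_2,\beta) = \pi(a_2,e_2)$.
\end{enumerate}
Suppose $c$ takes two values on $R_a$. Since $\rho$ is onto $R$, some
$Z_{\alpha\beta}$ is nonempty. This set is ordinal definable from $p$, $a$
and $E_{\alpha\beta}$, and so it lies in $\OD(p,a)$. As $m$ is closed,
$Z_{\alpha\beta}$ has a member $(a_1,e_1,a_2,e_2)$ in $m^4$.

Now $e_1,e_2 \in m \subseteq U(e)$, so by (i) both $(a_1,e_1)$ and
$(a_2,e_2)$ are below $q$. By persistence,
\[ c(\pi(a_1,e_1)) = c(\pi(q)) = c(\pi(a_2,e_2)). \]
This contradicts (ii). $\Box$
\vs

For a persistent $c$ we write $\lim c = x$ if $c$ takes the value $x$
somewhere on every large set. By Lemma~\ref{le:hom} there is at most one such
$x$. If there is none, $\lim c$ is undefined. Put
\[ N(c) = \{r \in R : \mbox{if $c(r)$ is defined then } \lim c = c(r)\}. \]

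\begin{corollary} \label{co:lim}
For every persistent $c$, the set $N(c)$ is large.
\end{corollary}

\pf If $c$ is undefined throughout some large set, then $N(c)$ includes that
set. Otherwise let $A$ be a large set on which $c$ takes just one value $x$.
For each large $A'$ the set $A \cap A'$ is large, so $c$ is defined somewhere
on it and takes the value $x$ there. Hence $\lim c = x$ and $A \subseteq
N(c)$. $\Box$

\section{The generic sequence} \label{se:5}

A \emph{stem} is a finite sequence of elements of $R$. For stems of the same
length, $\tau' \leq \tau$ means that $\tau'(i) \leq \tau(i)$ for all $i$. By
Lemma~\ref{le:proj}, the set of all $\tau' \leq \tau$ is well-orderable.

A \emph{promise} is a function $H$ which assigns to each stem $\tau$ a large,
downward closed set $H(\tau) \subseteq R$, in such a way that $\tau' \leq
\tau$ implies $H(\tau) \subseteq H(\tau')$.

\begin{lemma} \label{le:promise}
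If $H_0$ assigns a large set to each stem, then there is a promise $H$ with
$H(\tau) \subseteq H_0(\tau)$ for all $\tau$.
\end{lemma}

\pf Let $H(\tau)$ be the set of those $r$ whose cone is included in
$\bigcap_{\tau' \leq \tau} H_0(\tau')$. By Lemma~\ref{le:large}(a) this
intersection includes some $R_a$. Since $R_a$ is closed downwards, $R_a
\subseteq H(\tau)$. The other requirements hold by definition. $\Box$
\vs

The conditions of our notion of forcing $\mathbb P$ are the pairs
$(\sigma,H)$ consisting of a stem and a promise. We put $(\tau,K) \leq
(\sigma,H)$ if
\begin{enumerate}
\item[(a)] $|\tau| \geq |\sigma|$ and $\tau \rest |\sigma| \leq \sigma$;
\item[(b)] $K(\nu) \subseteq H(\nu)$ for every stem $\nu$;
\item[(c)] $\tau(i) \in H(\tau \rest i)$ whenever $|\sigma| \leq i < |\tau|$.
\end{enumerate}
By the definition of a promise, (c) stays true when $\tau$ is replaced by any
$\tau' \leq \tau$. It follows that the ordering is transitive. Two conditions
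with the same stem are compatible, because the pointwise intersection of two
promises is a promise. Stems can always be lengthened, because large sets are
nonempty.

If $G$ is $\mathbb P$-generic, put
\[ Y_n = \{\sigma(n) : (\sigma,H) \in G \mbox{ and } n<|\sigma|\}. \]
Each $Y_n$ is a nonempty set of pairwise compatible elements of $R$.

\begin{lemma} \label{le:noselector}
$\mathbb P$ forces that $(Y_n : n<\omega)$ has no selector.
\end{lemma}

\pf Suppose $(\sigma,H)$ forces that $\dot f$ is a selector, and put $k =
|\sigma|$. We shall confine $\dot f(k)$ to a well-orderable set, and then
make $Y_k$ avoid that set.

For a stem $\tau$ and a finite set $x \subseteq R$, put $c(\tau) = x$ if
there is a promise $K$ such that $(\tau,K) \Vdash \dot f(k) = \check x$. As
conditions with the same stem are compatible, $c$ is a partial function. Its
restriction to each $R^\ell$ is persistent, since $\tau' \leq \tau$ implies
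$(\tau',K) \leq (\tau,K)$.

For each $\ell$ we define persistent partial functions $c^\ell_i$ on $R^i$,
by downward induction on $i \leq \ell$. Let $c^\ell_\ell$ be the restriction
of $c$ to $R^\ell$. Given $c^\ell_{i+1}$ and $\tau \in R^i$, write
$d^\ell_\tau$ for the persistent partial function $r \mapsto
c^\ell_{i+1}(\tau \cat r)$ on $R$, and put
\[ c^\ell_i(\tau) = \lim d^\ell_\tau. \]
If $\tau' \leq \tau$ then $d^\ell_{\tau'}$ extends $d^\ell_\tau$. So a value
which $d^\ell_\tau$ takes on every large set is also taken by
$d^\ell_{\tau'}$ on every large set. Thus $c^\ell_i$ is persistent.

Let $W$ be the union of all the finite sets $c^\ell_k(\sigma')$, where $\ell
> k$ and $\sigma' \leq \sigma$. This is a well-orderable subset of $R$. By
Lemma~\ref{le:large}, the set $A$ of elements of $R$ which are incompatible
with every member of $W$ is large. By Corollary~\ref{co:lim} and
Lemmas~\ref{le:large}(a) and~\ref{le:promise}, there is a promise $H'$ such
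that for every stem $\tau$,
\[ H'(\tau) \subseteq H(\tau) \cap A \cap \bigcap_{\ell>|\tau|}
N(d^\ell_\tau). \]
Then $(\sigma,H') \leq (\sigma,H)$.

Forcing adds no new finite subsets of $R$. So there are $(\tau,K) \leq
(\sigma,H')$, with $\ell = |\tau| > k$, and a nonempty finite $x \subseteq
R$, such that $(\tau,K) \Vdash \dot f(k) = \check x$. Thus $c^\ell_\ell(\tau)
= x$. Suppose $k \leq i < \ell$ and $c^\ell_{i+1}(\tau \rest (i+1)) = x$; in
other words $d^\ell_{\tau \rest i}(\tau(i)) = x$. By clause (c),
\[ \tau(i) \in H'(\tau \rest i) \subseteq N(d^\ell_{\tau \rest i}), \]
and therefore $c^\ell_i(\tau \rest i) = x$. By downward induction
$c^\ell_k(\tau \rest k) = x$. Since $\tau \rest k \leq \sigma$, we have $x
\subseteq W$.

Clause (c) also gives $\tau(k) \in A$, so $\tau(k)$ is incompatible with each
member of $x$. But $(\tau,K)$ forces that $x \cup \{\tau(k)\} \subseteq Y_k$,
and the members of $Y_k$ are pairwise compatible. This is a contradiction.
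$\Box$

\section{The generic copies of a pair} \label{se:6}

We now drop the assumptions of sections~\ref{se:4} and~\ref{se:5}. Let $(X_n
: n<\omega)$ be a family of nonempty sets with no selector. We can suppose
that they are pairwise disjoint. Over each $X_n$ we shall build a generic
two-element set whose elements can be told apart only by consulting some
point of $X_n$.

Let $F$ be the set of finite partial functions from $\bigcup_n X_n$ to
$\{0,1\}$. For $u \in F$, let $\theta_n u$ be the result of changing the
value of $u$ at every point of $X_n \cap \dom(u)$. The maps $\theta_n$ are
commuting involutions of $F$ which preserve inclusion. Write $[u]$ for the
orbit of $u$ under the group they generate. Let $\mathbb S$ be the set of
orbits, with $[v] \leq [u]$ if some member of $[v]$ extends $u$.

Suppose $G$ is $\mathbb S$-generic. Let $P_n$ be the set of functions $g :
X_n \to \{0,1\}$ such that $[g \rest E] \in G$ for every finite $E \subseteq
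X_n$. For each nonempty finite $E \subseteq X_n$, exactly two functions with
domain $E$ have their orbit in $G$, and they differ at every point. These
pairs cohere under restriction. Hence $P_n$ has exactly two elements, of the
form $g$ and $1-g$. Moreover if $[u] \in G$, then each element of $P_n$
extends either $u \rest X_n$ or $\theta_n u \rest X_n$.

\begin{lemma} \label{le:pairs}
$\mathbb S$ forces that $(P_n : n<\omega)$ has no choice function.
\end{lemma}

\pf Suppose $[u_0]$ forces that $\dot f$ is a choice function. We shall
define a nonempty finite subset of $X_n$ uniformly in $n$. This will
contradict the assumption that there is no selector.

Let $A_n$ be the set of $u \in F$ such that $\dom(u)$ meets $X_n$, $[u] \leq
[u_0]$, and $[u]$ forces that $\dot f(n)$ extends $u \rest X_n$. To see that
$A_n$ is nonempty, take $x \in X_n$ and a condition $[u] \leq [u_0]$ which
decides $\dot f(n)(x)$ and has $x \in \dom(u)$. Then either $u$ or $\theta_n
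u$ is in $A_n$.

Say that two members of $F$ \emph{clash} if they disagree at some point of
their common domain. We claim that
\begin{equation} \label{eq:clash}
\mbox{if $u,v \in A_n$, then $u$ clashes with $\theta_n v$.}
\end{equation}
If not, then $w = u \cup \theta_n v$ is in $F$, and $[w]$ lies below both
$[u]$ and $[v]$. Being below $[u]$, it forces $\dot f(n)$ to agree with $w$
at some point of $X_n$, and hence to extend $w \rest X_n$. Being below $[v]$,
it forces $\dot f(n)$ to disagree with $w$ at some point of $X_n$. This
contradiction proves (\ref{eq:clash}).

Call $z \in F$ a \emph{blocker} if it clashes with $\theta_n v$ for every $v
\in A_n$, and a \emph{minimal} blocker if in addition no proper subset of $z$
is a blocker. We show by induction on $j$ that each $y \in F$ has only
finitely many extensions $z$ which are minimal blockers and have $|z
\setminus y| \leq j$. If $j=0$ or $y$ is a blocker, the only candidate is $y$
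itself. Otherwise take $v \in A_n$ such that $y$ does not clash with
$\theta_n v$. Any blocker extending $y$ extends $y \cup \{(x,v(x))\}$ for one
of the finitely many $x \in \dom(v) \cap X_n \setminus \dom(y)$, or extends
$y \cup \{(x,1-v(x))\}$ for one of the finitely many other $x \in \dom(v)
\setminus \dom(y)$. The induction hypothesis applies to each of these
functions.

Let $k_n$ be the least size of a member of $A_n$. By the case $y =
\emptyset$, there are only finitely many minimal blockers of size at most
$k_n$. Let $D_n$ be the set of points of $X_n$ which lie in the domain of one
of them. Then $D_n$ is finite, and its definition involves no choices.

Finally $D_n$ is nonempty. For take $u \in A_n$ of size $k_n$. By
(\ref{eq:clash}) it is a blocker, so it includes a minimal blocker $z$. Now
$z$ clashes with $\theta_n u$, while $u$ and $\theta_n u$ agree outside
$X_n$. So $\dom(z)$ meets $X_n$. Thus $n \mapsto D_n$ is a selector. $\Box$

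\begin{corollary} \label{co:finite}
If $\ACWO$ fails, then the negation of $\CCF$ is forceable.
\end{corollary}

\pf By Lemma~\ref{le:collapse}, pass to a generic extension in which some
countable family of nonempty sets has no choice function. If this family has
a selector, then the values of the selector witness the failure of $\CCF$. If
it has none, force again and apply Lemma~\ref{le:pairs}. $\Box$
\vs

Now suppose there is a gap. If $\ACWO$ fails, Corollary~\ref{co:finite} gives
the required family. If $\ACWO$ holds, force with $\mathbb P$ to get a
countable family of nonempty sets with no selector
(Lemma~\ref{le:noselector}). Then force with $\mathbb S$ to get a countable
family of pairs with no choice function (Lemma~\ref{le:pairs}).
Theorem~\ref{th:main} is proved.

\section{Answers, and what remains} \label{se:7}

The question at the beginning of the paper can be asked of each of the five
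principles in section~\ref{se:1}. In ZF alone, the five questions turn out to
be the same.

\begin{theorem} \label{th:equiv}
If one of $\ACWO$, $\DC$, $\CC$, $\Fin$, $\CCF$ is indestructible, then all
of them are.
\end{theorem}

\pf Each of them implies $\CCF$ and follows from $\ACWO$. If the negation of
$\ACWO$ is forceable, then by Corollary~\ref{co:finite} and a two-step
iteration, so is the negation of $\CCF$. $\Box$
\vs

Does indestructibility of these principles imply the axiom of choice? Under
$(\dagger)$ it does.

\begin{theorem} \label{th:answer}
Assume $(\dagger)$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $\AC$ holds;
\item[(b)] $\DC$ holds in every generic extension;
\item[(c)] $\CC$ holds in every generic extension;
\item[(d)] no generic extension has an infinite Dedekind-finite set;
\item[(e)] $\CCF$ holds in every generic extension.
\end{enumerate}
In particular they are equivalent in every model of ZF + SVC, and in every
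transitive model of ZF which lies between a transitive model of ZFC and one
of its set-generic extensions.
\end{theorem}

\pf Forcing preserves $\AC$, so (a) implies (b). Statements (b)--(e) are
equivalent by Theorem~\ref{th:equiv}. If (a) fails, then there is a gap by
Lemma~\ref{le:gap}, and so (e) fails by Theorem~\ref{th:main}. The last
sentence follows by Examples 1 and 2. $\Box$
\vs

Thus countable choice cannot be made indestructible, with $\AC$ failing, by
any construction that starts from a model of ZFC, forces with a set of
conditions and passes to an intermediate model. Any counterexample in ZF
would have to be of the following kind.

\begin{theorem} \label{th:remain}
Suppose $\CC$ is indestructible and $\AC$ fails. Then $\ACWO$ holds in every
generic extension, and for every sufficiently large $\delta$ the set
$\pow(\lambda_\delta)$ is not $V_\delta$-small.
\end{theorem}

\pf The first assertion is Theorem~\ref{th:equiv}. By Theorem~\ref{th:main}
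there is no gap, so the second holds as soon as $V_\delta$ is not
well-orderable. $\Box$
\vs

We do not know whether such a model exists. The smallness of
$\pow(\lambda_\delta)$ was used only in Lemmas~\ref{le:bound}
and~\ref{le:code}. The second use is the one we see no way to avoid, since it
is what allows a member of $U$ to capture an arbitrary persistent function on
$R$.

\end{document}
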